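\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\vac}{{\mathbf 1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{$C_2$-cofiniteness and conformal blocks of regular vertex algebras without grading restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a simple conformal vertex algebra of countable dimension on which
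the positive part of the Virasoro algebra acts locally finitely, and assume
that all weak $V$-modules are completely reducible. The weights of $V$ need
not be bounded below and its weight spaces need not be finite dimensional.
We show that $V$ is $C_2$-cofinite, and that either $V$ is a vertex operator
algebra or $V=C_2(V)$. In the second case $V$ has no non-zero conformal block
on any smooth curve of genus at least two.
\end{abstract}

\section{Introduction}

A vertex algebra is called {\it regular} in this paper if each of its weak
modules is a direct sum of irreducible weak modules. For vertex operator
algebras, regularity was introduced in \cite{DLM1997}, with the extra
requirement that the summands be ordinary modules, and its consequences are
well known. A regular vertex operator algebra is $C_2$-cofinite by a theorem
of Li \cite{Li1999}, and for algebras of CFT type regularity is equivalent to
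rationality together with $C_2$-cofiniteness \cite{ABD}. Dong and Yu
\cite{DY} showed that complete reducibility of the $\Z$-graded weak modules
already implies regularity. If the algebra is moreover simple, self-dual and
of CFT type, then the Verlinde formula holds \cite{Huang} and the spaces of
conformal blocks factorize \cite{DGT}. In particular, the space of conformal
blocks of the vacuum module is non-zero on every smooth projective curve.

All of these theorems assume that the weights are bounded below and that the
weight spaces are finite dimensional. There are regular vertex algebras with
neither property. If $L$ is a non-degenerate even lattice which is not
positive definite, then the lattice vertex algebra $V_L$ is one
\cite{Dong1993,DLM1997}, and by a theorem of Tanabe \cite{Tanabe2020} so is
the subalgebra $V_L^+$ fixed by a lift of $-1$. For these two families,
$C_2$-cofiniteness has been checked by computation in \cite{Li2005} and
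\cite{JY}. For $V_L$ the conformal blocks are governed by the cohomology of a
theta line bundle \cite[Section 4.9]{BD}, and that bundle has no non-zero
section in positive genus when $L$ is not positive definite. We know of no
corresponding result for regular vertex algebras in general.

This leaves two questions. Does regularity imply $C_2$-cofiniteness when the
grading restrictions are dropped? Which regular vertex algebras can satisfy
the Verlinde formula? We answer the first question affirmatively and show
that only vertex operator algebras can occur in the second.

Throughout, a {\it conformal vertex algebra} is a non-zero vertex algebra
$V=\bigoplus_{n\in\Z}V_n$ over $\C$ with a conformal vector $\omega$, graded
by the eigenvalues of $L(0)$, which satisfies the following two conditions:
\begin{enumerate}
\item[(C)] the dimension of $V$ is at most countable;
\item[(F)] every $a\in V$ lies in a finite dimensional subspace which is
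stable under $L(n)$ for all $n>0$.
\end{enumerate}
Condition (F) is the usual one under which $V$ defines a sheaf on a curve
\cite{FBZ}. Both conditions hold for vertex operator algebras, for $V_L$, and
for $V_L^+$.

\begin{theorem}\label{theorem:main}
Let $V$ be a regular conformal vertex algebra.
\begin{enumerate}
\item $L(0)$ acts semisimply on every weak $V$-module.
\item Up to isomorphism, only finitely many irreducible weak $V$-modules
admit an $\N$-grading, and their homogeneous subspaces are finite dimensional.
\item $V$ is $C_2$-cofinite.
\item If $V$ is simple, then $V$ is a vertex operator algebra or $V=C_2(V)$.
\end{enumerate}
\end{theorem}

The next result does not assume regularity.

\begin{theorem}\label{theorem:blocks}
Let $V$ be a conformal vertex algebra with $V=C_2(V)$ and let $C$ be a smooth
projective curve of genus $g$. Attach $\N$-graded weak $V$-modules to $n$
points of $C$ and the module $V$ to any number of further points. If
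$2g-2+n>0$, then every conformal block is zero.
\end{theorem}

Together, the two theorems characterize the vertex operator algebras among
the regular vertex algebras.

\begin{corollary}\label{corollary:equivalence}
For a simple regular conformal vertex algebra $V$, the following conditions
are equivalent.
\begin{enumerate}
\item $V$ is a vertex operator algebra.
\item The weights of $V$ are bounded below.
\item $V\neq C_2(V)$.
\item There is a non-zero conformal block for some curve and modules as in
Theorem \ref{theorem:blocks} with $2g-2+n>0$.
\end{enumerate}
\end{corollary}

Thus, if $V$ is simple and regular but is not a vertex operator algebra, then
the space of conformal blocks of the vacuum module is zero in every genus
$g\geq2$, whereas the Verlinde formula would give a positive number. This
applies to $V_L^+$ whenever $L$ is not positive definite.

Two further properties of regular vertex operator algebras are not decided
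here. When $V=C_2(V)$, we do not know whether the number of all irreducible
weak modules is finite, or whether the central charge is rational. The results
also do not address Zhu's conjecture that rational vertex operator algebras
are $C_2$-cofinite, which was recently proved in \cite{DGRZ} for simple,
finitely strongly generated algebras of CFT type.

The proofs run as follows. In an arbitrary weak module there are no lowest
weight vectors, so we use instead the vectors on which the fields have poles
of prescribed bounded orders. Applying complete reducibility to a direct
product of irreducible modules shows that these vectors form finite
dimensional spaces (Lemma \ref{lemma:finite}). This makes $L(0)$ semisimple.
Li's argument with the full dual of $V$ \cite{Li1999} then shows that only
finitely many weights occur in $V/C_2(V)$. The reordering argument of
Gaberdiel and Neitzke \cite{GN}, in the form given in \cite{Li2005}, turns
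this into a lower bound for the weights of $V$ unless $V=C_2(V)$.

For Theorem \ref{theorem:blocks} we move modes from one point of the curve to
the others by the Riemann--Roch theorem, as in the finiteness proof of
\cite{AN}, but we move only modes of vectors of negative weight. When
$2g-2+n>0$, such a mode can be replaced by modes which lower the degree by at
least one third of the absolute value of the weight. Hence conformal blocks
vanish on products of modes of sufficiently negative total weight
(Lemma \ref{lemma:height}). If $V=C_2(V)$, then every vector is a combination
of such products.

Section \ref{section:preliminary} fixes notation and recalls two
constructions of weak modules, Li's filtration, and conformal blocks.
Theorem \ref{theorem:main} is proved in Section \ref{section:main}.
Theorem \ref{theorem:blocks} and Corollary \ref{corollary:equivalence} are
proved in Section \ref{section:blocks}.

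\section{Preliminary}\label{section:preliminary}

For the basic theory of vertex algebras we refer to \cite{FBZ,FHL,LL}.
We write $\N$ for the set of non-negative integers. Let $V$ be a conformal
vertex algebra, with $Y(a,z)=\sum_{n}a_nz^{-n-1}$ and $L(n)=\omega_{n+1}$.
For $a\in V_h$ we put $\wt a=h$. We say that $V$ is a {\it vertex operator
algebra} if $\dim V_n<\infty$ for all $n$ and $V_n=0$ for $n\ll0$.

A {\it weak $V$-module} is a vector space $M$ with operators $a_n$
$(a\in V,\ n\in\Z)$, linear in $a$, such that $\vac_n=\delta_{n,-1}$, such
that $a_nu=0$ for $n\gg0$ for each $a\in V$ and $u\in M$, and such that
\begin{align}\label{eq:borcherds}
\sum_{i\geq0}\binom{m}{i}(a_{l+i}b)_{m+n-i}
=\sum_{i\geq0}(-1)^i\binom{l}{i}
\big(a_{m+l-i}b_{n+i}-(-1)^lb_{n+l-i}a_{m+i}\big)
\end{align}
for all $a,b\in V$ and $l,m,n\in\Z$. The case $l=0$ is the commutator formula
\begin{align}\label{eq:commutator}
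[a_m,b_n]=\sum_{i\geq0}\binom{m}{i}(a_ib)_{m+n-i},
\end{align}
in which the number of non-zero $a_ib$ is finite. For homogeneous $a$ it gives
\begin{align}\label{eq:L0}
[L(0),a_n]=(\wt a-n-1)a_n.
\end{align}
An {\it $\N$-grading} of $M$ is a decomposition $M=\bigoplus_{d\in\N}M(d)$
such that $a_nM(d)\subset M(d+\wt a-n-1)$ for homogeneous $a$, where $M(d)=0$
for $d<0$.

By (C), an irreducible weak module $M$ has at most countable dimension.
Schur's lemma therefore gives $\End_V(M)=\C$.

\begin{lemma}\label{lemma:product}
Let $M_1,M_2,\ldots$ be weak $V$-modules, and let the operators $a_n$ act
componentwise on $\prod_iM_i$. Then
\[
P=\Big\{u\in\prod_iM_i\ \Big|\ \text{for each $a\in V$, $a_nu=0$ for $n\gg0$}\Big\}
\]
is a weak $V$-module.
\end{lemma}
\begin{proof}
Formula \eqref{eq:commutator} holds on the product, and it shows that $P$ is
stable under every $b_n$. On a vector of $P$ both sides of
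\eqref{eq:borcherds} are finite sums, and they agree in each component.
\end{proof}

By (F), $L(1)$ is locally nilpotent on $V$. For $a\in V_h$ we define operators
on $V$ by
\begin{align}\label{eq:opposite}
a^o_n=(-1)^h\sum_{i\geq0}\frac{1}{i!}(L(1)^ia)_{2h-2-n-i},
\end{align}
and we extend the definition linearly in $a$. They act on the full dual $V^*$
by $a_nf=f\circ a_n^o$. For vertex operator algebras the next lemma is due to
Li \cite{Li1999}.

\begin{lemma}\label{lemma:dual}
The space
\[
D(V)=\{f\in V^*\mid \text{for each $a\in V$, $a_nf=0$ for $n\gg0$}\}
\]
is a weak $V$-module, on which $L(0)f=f\circ L(0)$.
\end{lemma}
\begin{proof}
On each vector of $V$ we have the opposite Jacobi identity
\[
\sum_{i\geq0}\binom{m}{i}(a_{l+i}b)^o_{m+n-i}
=\sum_{i\geq0}(-1)^i\binom{l}{i}
\big(b^o_{n+i}a^o_{m+l-i}-(-1)^la^o_{m+i}b^o_{n+l-i}\big).
\]
This is the calculation in the proof of \cite[Theorem 5.2.1]{FHL}, which uses
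only that the weights are integers and that $L(1)$ is locally nilpotent.
Transposing the case $l=0$ gives \eqref{eq:commutator} on $V^*$, so $D(V)$ is
stable under every $b_n$. Transposing the general case gives
\eqref{eq:borcherds} on $D(V)$, where all sums are finite. Finally
$\vac_n^o=\delta_{n,-1}$, and $\omega_1^o=\omega_1$ because $L(1)\omega=0$.
\end{proof}

We put
\[
C_2(V)=\Span\{a_{-2}b\mid a,b\in V\},\qquad R_V=V/C_2(V),
\]
and call $V$ {\it $C_2$-cofinite} if $\dim R_V<\infty$. The space $C_2(V)$ is
graded, and it contains $a_nb$ for all $n\leq-2$.

For $p\in\Z$ let $F^pV$ be the span of the vectors
\[
a^1_{-1-k_1}\cdots a^r_{-1-k_r}b\qquad
(r\geq1,\ a^i,b\in V,\ k_i\in\N,\ k_1+\cdots+k_r\geq p).
\]
These are graded subspaces of $V$. The following facts are proved in
\cite[Sections 2 and 4]{Li2005} for an arbitrary vertex algebra.
\begin{enumerate}
\item[(L1)] $F^pV=V$ for $p\leq0$, $F^1V=C_2(V)$, and
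$a_nF^pV\subset F^{p-n-1}V$ for all $a\in V$ and $n\in\Z$.
\item[(L2)] $\gr V=\bigoplus_{p\geq0}F^pV/F^{p+1}V$ is a commutative
associative algebra with the product induced by $a_{-1}b$. The operator
$L(-1)$ induces a derivation $\partial$ which raises $p$ by one.
\item[(L3)] $\gr V$ is generated as a differential algebra by its subalgebra
$R_V=F^0V/F^1V$.
\end{enumerate}
The weight grading passes to $\gr V$. Weights add under the product, and
$\partial$ raises the weight by one.

We now recall conformal blocks from \cite[Chapters 6, 9 and 10]{FBZ}. Let $C$
be a connected smooth projective curve of genus $g$ with canonical bundle $K$.
Let $E\subset V$ be a finite dimensional graded subspace stable under $L(n)$
for all $n>0$. By (F), $V$ is the union of such subspaces. The action of the
$L(n)$, $n\geq0$, on $E$ integrates to the group of changes of a formal
coordinate, and so defines a vector bundle $\mathcal E$ on $C$. A local
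coordinate identifies $\mathcal E$ with the trivial bundle with fiber $E$.
The subspaces $\bigoplus_{j\leq k}E_j$ define subbundles $\mathcal E_{\leq k}$,
and
\begin{align}\label{eq:graded-bundle}
\mathcal E_{\leq k}/\mathcal E_{\leq k-1}\cong E_k\otimes K^{-k}.
\end{align}

Let $p_1,\ldots,p_N$ $(N\geq1)$ be distinct points of $C$ with local
coordinates $z_1,\ldots,z_N$, and let $M_1,\ldots,M_N$ be weak $V$-modules.
We write $a_j^{(i)}$ for the operator $a_j$ acting on the $i$-th factor of
$\mathbf M=M_1\otimes\cdots\otimes M_N$. Let $\sigma$ be a meromorphic section
of $\mathcal E\otimes K$ which is regular away from the $p_i$. Its expansion
at $p_i$ has the form $\sum_{b,j}c_{i,b,j}\,b\otimes z_i^jdz_i$, where $b$ runs
over a homogeneous basis of $E$ and $j$ is bounded below. We let $\sigma$ act
on $\mathbf M$ by $\sum_{i,b,j}c_{i,b,j}\,b_j^{(i)}$. This sum is finite on
each vector.

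\begin{definition}
A {\it conformal block} is a linear form $\phi$ on $\mathbf M$ such that
$\phi\circ\sigma=0$ for all $E$ and $\sigma$ as above.
\end{definition}

\section{Proof of Theorem \ref{theorem:main}}\label{section:main}

Let $V$ be a conformal vertex algebra and fix a homogeneous basis $\mathcal B$
of $V$. For a function $\nu:\mathcal B\to\Z$ and a weak $V$-module $M$, put
\[
\Omega_\nu(M)=\{u\in M\mid a_nu=0\text{ for all $a\in\mathcal B$ and $n\geq\nu(a)$}\}.
\]
Every vector of $M$ belongs to $\Omega_\nu(M)$ for some $\nu$. Let $\mathcal I$
be a set of representatives for the isomorphism classes of irreducible weak
$V$-modules.

\begin{lemma}\label{lemma:finite}
If $V$ is regular, then $\sum_{M\in\mathcal I}\dim\Omega_\nu(M)<\infty$ for
every $\nu$.
\end{lemma}
\begin{proof}
Suppose that the sum is infinite. Then we can choose $M_i\in\mathcal I$ and
$u_i\in\Omega_\nu(M_i)$ for $i=1,2,\ldots$ so that, for each
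$M\in\mathcal I$, the vectors $u_i$ with $M_i=M$ are linearly independent.
The bound $\nu$ does not depend on $i$, so $u=(u_1,u_2,\ldots)$ belongs to the
weak module $P$ of Lemma \ref{lemma:product}.

Let $W$ be the submodule of $P$ generated by $u$. Since $W$ is cyclic and
completely reducible, it is a finite direct sum of irreducible weak modules.
By Schur's lemma,
\[
\sum_{M\in\mathcal I}\dim\Hom_V(W,M)<\infty.
\]
However, the projections $\pi_i:W\to M_i$ are homomorphisms with
$\pi_i(u)=u_i$. They are therefore linearly independent in
$\bigoplus_{M\in\mathcal I}\Hom_V(W,M)$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lemma:semisimple}
If $V$ is regular, then $L(0)$ acts semisimply on every weak $V$-module.
\end{lemma}
\begin{proof}
It suffices to consider an irreducible weak module $M$. Choose $\nu$ with
$\Omega_\nu(M)\neq0$. This space is stable under $L(0)$ by \eqref{eq:L0}, and
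it is finite dimensional by Lemma \ref{lemma:finite}. Hence $L(0)$ has an
eigenvector in $M$. By \eqref{eq:L0} again, the eigenvectors of $L(0)$ span a
submodule, which must be $M$.
\end{proof}

\begin{lemma}\label{lemma:weights}
If $V$ is regular, then $(R_V)_n=0$ for all but finitely many $n\in\Z$.
\end{lemma}
\begin{proof}
Let $f\in V^*$ vanish on $C_2(V)$. For $a\in V_h$ and $n\geq2h$, every mode
occurring in \eqref{eq:opposite} has index at most $-2$, and so $a_nf=0$.
Thus $f\in D(V)$. By Lemmas \ref{lemma:dual} and \ref{lemma:semisimple}, there
is a non-zero polynomial $q$ with $f\circ q(L(0))=0$. It follows that $f$
vanishes on $V_n$ unless $q(n)=0$.

Since $R_V^*=\prod_n(R_V)_n^*$, we may choose $f$ to be non-zero on $V_n$ for
every $n$ with $(R_V)_n\neq0$. The assertion follows.
\end{proof}

In the next lemma $V$ need not be regular, and $R_V$ need not be finitely
generated.

\begin{lemma}\label{lemma:lower-bound}
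Let $m\in\N$ and assume that $(R_V)_n=0$ for $n<-m$. Then
\[
V_n\subset\bigcap_{p\geq0}F^pV\qquad\text{for all } n<-\frac{m(m+1)}{2}.
\]
\end{lemma}
\begin{proof}
By (L2) and (L3), the space $F^pV/F^{p+1}V$ is spanned by the monomials
\begin{align}\label{eq:monomial}
\partial^{k_1}x_1\cdots\partial^{k_r}x_r\qquad(r\geq1,\ k_1+\cdots+k_r=p)
\end{align}
with homogeneous $x_i\in R_V$. We claim that the monomials with pairwise
distinct $k_1,\ldots,k_r$ already span it. For fixed $p$ we use induction on
$r$, and for fixed $r$ we use descending induction on $\sum_ik_i^2$, which is
at most $p^2$. If $k_i=k_j=k$ for some $i\neq j$, then
\[
\binom{2k}{k}\partial^kx_i\,\partial^kx_j
=\partial^{2k}(x_ix_j)-\sum_{l\neq k}\binom{2k}{l}\partial^lx_i\,\partial^{2k-l}x_j.
\]
Since $x_ix_j\in R_V$, the first term on the right gives a monomial with
$r-1$ factors. The other terms give monomials with $r$ factors and a larger
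sum of squares. This proves the claim.

A non-zero monomial \eqref{eq:monomial} with distinct $k_i$ has weight
\[
\sum_{i=1}^r(k_i+\wt x_i)\geq\sum_{k=0}^{r-1}(k-m)\geq-\frac{m(m+1)}{2}.
\]
Hence, for $n$ below this bound, $V_n\cap F^pV=V_n\cap F^{p+1}V$ for all
$p\geq0$. As $F^0V=V$, the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:voa}
Let $V$ be simple and regular. If the weights of $V$ are bounded below, or if
$V\neq C_2(V)$, then $V$ is a vertex operator algebra.
\end{lemma}
\begin{proof}
Assume first that $V\neq C_2(V)$. By (L1), $\bigcap_pF^pV$ is a submodule of
$V$ contained in $C_2(V)$. A submodule is stable under $L(-1)$ and is
therefore an ideal. Thus $\bigcap_pF^pV=0$, and Lemmas \ref{lemma:weights} and
\ref{lemma:lower-bound} show that the weights of $V$ are bounded below.

In either case, then, there is $t\in\Z$ such that $V_n=0$ for $n<t$. For
fixed $n$ we have $V_n\subset\Omega_\nu(V)$ with $\nu(a)=\wt a+n-t$. Since $V$
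is an irreducible weak module, Lemma \ref{lemma:finite} gives
$\dim V_n<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Part (1) is Lemma \ref{lemma:semisimple} and part (4) is contained in
Lemma \ref{lemma:voa}.

For (2), let $M$ be an irreducible weak module with an $\N$-grading, shifted
so that $M(0)\neq0$. Then $M(d)\subset\Omega_{\nu_d}(M)$, where
$\nu_d(a)=\wt a+d$. Lemma \ref{lemma:finite} with $\nu=\nu_0$ shows that there
are only finitely many such $M$, and with $\nu=\nu_d$ it shows that
$\dim M(d)<\infty$.

For (3), assume first that $V$ is simple. If $V=C_2(V)$, there is nothing to
prove. Otherwise $V$ has finite dimensional weight spaces by
Lemma \ref{lemma:voa}, and then $\dim R_V<\infty$ by
Lemma \ref{lemma:weights}. In general $V$ is a cyclic, completely reducible
module over itself, so it is a finite direct sum of simple ideals $V^i$. Each
$V^i$ is a simple conformal vertex algebra. It is regular, because its weak
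modules are weak $V$-modules through the projection $V\to V^i$. Since
$R_V=\bigoplus_iR_{V^i}$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{theorem:blocks}}\label{section:blocks}

We keep the notation for conformal blocks from
Section \ref{section:preliminary}. We assume that $0\leq n\leq N$, that
$M_1,\ldots,M_n$ are $\N$-graded, that $M_{n+1}=\cdots=M_N=V$, and that
\[
\chi:=2g-2+n>0.
\]
If $g=0$, then $n\geq3$, and if $g\geq1$, then $\chi\geq n$. In both cases
\begin{align}\label{eq:chi}
\chi\geq n/3.
\end{align}

Let $a\in V_h$ with $h<0$, and put $\ell=\lceil|h|/3\rceil$. Let $E$ be the
smallest subspace of $V$ which contains $a$ and is stable under $L(k)$ for all
$k>0$. It is finite dimensional and graded, and its weights are at most $h$.
For homogeneous $b\in E$ we call the term $b\otimes z_i^jdz_i$, and also the
operator $b_j^{(i)}$, {\it small for $a$} if
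\begin{align}\label{eq:small}
j\geq\wt b-1+\ell\quad\text{when } i\leq n,\qquad
j\geq0\quad\text{when } i>n.
\end{align}
A small operator lowers the degree of $M_i$ by at least $\ell$ when $i\leq n$,
and it annihilates $\vac$ when $i>n$.

\begin{lemma}\label{lemma:section}
For all $i_0\in\{1,\ldots,N\}$ and $j_0\in\Z$ there is a meromorphic section
$\sigma$ of $\mathcal E\otimes K$, regular away from $p_1,\ldots,p_N$, which
acts on $\mathbf M$ as $a_{j_0}^{(i_0)}$ plus a possibly infinite linear
combination of operators that are small for $a$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the sheaf of meromorphic sections of $\mathcal E\otimes K$
which are regular away from the $p_i$ and whose expansions at the $p_i$
consist of small terms. This is a vector bundle on $C$. The subbundles
$\mathcal E_{\leq k}$ induce a finite filtration of $\mathcal F$. By
\eqref{eq:graded-bundle} and \eqref{eq:small}, its successive quotients are
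direct sums of copies of the line bundles
\[
\mathcal L_k=K^{1-k}\big((1-k-\ell)(p_1+\cdots+p_n)\big),\qquad k\leq h.
\]
Using $\ell\leq(|h|+2)/3$, we obtain
\begin{align*}
\deg\mathcal L_k-(2g-2)&=(1-k)\chi-n\ell-(2g-2)\\
&\geq n+|h|\chi-n\ell\\
&\geq\frac n3+|h|\Big(\chi-\frac n3\Big).
\end{align*}
The last expression is positive, by \eqref{eq:chi} if $n>0$ and because
$\chi>0$ if $n=0$. Hence $H^1(C,\mathcal L_k)=0$ for all $k\leq h$, and so
$H^1(C,\mathcal F)=0$. Every system of principal parts for $\mathcal F$ is
therefore realized by a meromorphic section. We take the principal part
$a\otimes z_{i_0}^{j_0}dz_{i_0}$ at $p_{i_0}$ and zero at all other points.
\end{proof}

By a {\it word} of {\it length} $r\geq0$ we mean an expression
\begin{align}\label{eq:word}
x^1\cdots x^rw,\qquad x^s=(a^s)_{j_s}^{(i_s)},\qquad
w=w_1\otimes\cdots\otimes w_n\otimes\vac\otimes\cdots\otimes\vac,
\end{align}
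where each $a^s\in V$ is homogeneous and $w_i\in M_i(d_i)$ with $d_i\in\N$.
Its {\it height} is
\[
\sum_{s=1}^r\wt a^s+3\sum_{i=1}^nd_i.
\]
The height belongs to the expression, not to the vector it represents, and it
does not depend on the indices $j_s$. Since $a=a_{-1}\vac$, the words span
$\mathbf M$.

\begin{lemma}\label{lemma:height}
Every conformal block $\phi$ vanishes on all words of negative height.
\end{lemma}
\begin{proof}
We use induction on the length $r$. There is no word of length zero and
negative height. Let $r\geq1$.

Operators on different tensor factors commute. For homogeneous $a,b$ and
$i\geq0$ we have $\wt(a_ib)<\wt a+\wt b$. So by \eqref{eq:commutator},
interchanging two adjacent operators in a word changes it by a linear
combination of shorter words of smaller height. By the induction hypothesis,
the value of $\phi$ on a word of length $r$ and negative height does not
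depend on the order of its operators.

Consider a word \eqref{eq:word} of height $H<0$. One of the $a^s$ has negative
weight, and we may assume that it is $a^1$. Put $h=\wt a^1$ and
$\ell=\lceil|h|/3\rceil$. Apply the identity $\phi\circ\sigma=0$, with
$\sigma$ given by Lemma \ref{lemma:section} for $x^1$, to the vector
$x^2\cdots x^rw$. It expresses $\phi(x^1\cdots x^rw)$ as a finite linear
combination of numbers $\phi(yx^2\cdots x^rw)$, where $y=b_j^{(i)}$ is small
for $a^1$. Since $\wt b\leq h$, the word $yx^2\cdots x^rw$ has length $r$ and
negative height. Hence
\[
\phi(yx^2\cdots x^rw)=\phi(x^2\cdots x^r\,yw).
\]
If $i>n$, then $yw=0$. If $i\leq n$, then $b_jw_i\in M_i(d)$ for some
$d\leq d_i-\ell$. In this case either $yw=0$, or $x^2\cdots x^r(yw)$ is a word
of length $r-1$ and height at most $H+|h|-3\ell\leq H<0$. The induction
hypothesis shows that $\phi$ vanishes on it.
\end{proof}

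\begin{proof}[Proof of Theorem \ref{theorem:blocks}]
Since $\vac\in C_2(V)$, we can write $\vac=\sum_sa^s_{-2}b^s$, a finite sum
with $a^s$ and $b^s$ homogeneous and $\wt a^s+\wt b^s=-1$. Formula
\eqref{eq:borcherds} with $(l,m,n)=(-2,0,-1)$ gives, on $M_1$,
\[
\mathrm{id}=\vac_{-1}
=\sum_s\sum_{k\geq0}(k+1)\big(a^s_{-2-k}b^s_{-1+k}-b^s_{-3-k}a^s_k\big).
\]
The sum is finite on each vector. Applying this identity to the first tensor
factor, we write a word of height $H$ as a finite linear combination of words
of height $H-1$. By repeating this step, we see that $\mathbf M$ is spanned by
words of negative height. The theorem follows from Lemma \ref{lemma:height}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:equivalence}]
Condition (1) implies (2) by definition. By Lemma \ref{lemma:voa}, each of (2)
and (3) implies (1). By Theorem \ref{theorem:blocks}, (4) implies (3).

Assume (1). Then $V$ and its contragredient module $V'$ admit $\N$-gradings.
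Attach $V$, $V$ and $V'$ to the points $0$, $1$ and $\infty$ of
$\mathbb P^1$, with the coordinates $z$, $z-1$ and $1/z$. The non-zero linear
form
\[
u\otimes a\otimes f\longmapsto\langle f,Y(a,1)u\rangle
\]
is a conformal block: its invariance under the section
$b\otimes z^j(z-1)^kdz$ is an instance of \eqref{eq:borcherds}. Here $g=0$ and
$n=3$, so (4) holds.
\end{proof}

\begin{remark}
Let $L$ be a non-degenerate even lattice of finite rank which is not positive
definite. Then $V_L^+$ is simple \cite[Theorem 1.1]{Tanabe2019} and regular
\cite[Theorem 1.1]{Tanabe2020}, and its weights are not bounded below. By
Corollary \ref{corollary:equivalence}, we have $V_L^+=C_2(V_L^+)$, and $V_L^+$
has no non-zero conformal block with $2g-2+n>0$.

This algebra does have non-zero $\N$-graded modules, namely the eigenspaces of
the involution on the twisted $V_L$-modules (see \cite{Tanabe2019}). The
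pairing of such a module with its graded dual is a non-zero conformal block
with $g=0$ and $n=2$. Thus the hypothesis $2g-2+n>0$ in
Theorem \ref{theorem:blocks} cannot be weakened to $2g-2+n\geq0$, even for
regular vertex algebras.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABD}
T.~Abe, G.~Buhl and C.~Dong, \textsl{Rationality, regularity, and
$C_2$-cofiniteness}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3391--3402.

\bibitem{AN}
T.~Abe and K.~Nagatomo, \textsl{Finiteness of conformal blocks over compact
Riemann surfaces}, Osaka J. Math. \textbf{40} (2003), 375--391.

\bibitem{BD}
A.~Beilinson and V.~Drinfeld, \textsl{Chiral algebras}, Amer. Math. Soc.
Colloq. Publ. \textbf{51}, American Mathematical Society, 2004.

\bibitem{DGT}
C.~Damiolini, A.~Gibney and N.~Tarasca, \textsl{On factorization and vector
bundles of conformal blocks from vertex algebras}, Ann. Sci. \'Ec. Norm.
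Sup\'er. (4) \textbf{57} (2024), 241--292.

\bibitem{Dong1993}
C.~Dong, \textsl{Vertex algebras associated with even lattices}, J. Algebra
\textbf{161} (1993), 245--265.

\bibitem{DGRZ}
C.~Dong, X.~Gao, L.~Ren and Y.~Zhu, \textsl{Zhu's algebra and
$C_2$-cofiniteness of vertex operator algebras}, arXiv:2612.50767.

\bibitem{DLM1997}
C.~Dong, H.~Li and G.~Mason, \textsl{Regularity of rational vertex operator
algebras}, Adv. Math. \textbf{132} (1997), 148--166.

\bibitem{DY}
C.~Dong and N.~Yu, \textsl{$\Z$-graded weak modules and regularity}, Comm.
Math. Phys. \textbf{316} (2012), 269--277.

\bibitem{FBZ}
E.~Frenkel and D.~Ben-Zvi, \textsl{Vertex algebras and algebraic curves},
second edition, Math. Surveys Monogr. \textbf{88}, American Mathematical
Society, 2004.

\bibitem{FHL}
I.~B. Frenkel, Y.-Z. Huang and J.~Lepowsky, \textsl{On axiomatic approaches to
vertex operator algebras and modules}, Mem. Amer. Math. Soc. \textbf{104}
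(1993), no.~494.

\bibitem{GN}
M.~R. Gaberdiel and A.~Neitzke, \textsl{Rationality, quasirationality and
finite $W$-algebras}, Comm. Math. Phys. \textbf{238} (2003), 305--331.

\bibitem{Huang}
Y.-Z. Huang, \textsl{Vertex operator algebras and the Verlinde conjecture},
Commun. Contemp. Math. \textbf{10} (2008), 103--154.

\bibitem{JY}
P.~Jitjankarn and G.~Yamskulna, \textsl{$C_2$-cofiniteness of the vertex
algebra $V_L^+$ when $L$ is a nondegenerate even lattice}, Comm. Algebra
\textbf{38} (2010), 4404--4415.

\bibitem{LL}
J.~Lepowsky and H.~Li, \textsl{Introduction to vertex operator algebras and
their representations}, Progr. Math. \textbf{227}, Birkh\"auser, 2004.

\bibitem{Li1999}
H.~Li, \textsl{Some finiteness properties of regular vertex operator
algebras}, J. Algebra \textbf{212} (1999), 495--514.

\bibitem{Li2005}
H.~Li, \textsl{Abelianizing vertex algebras}, Comm. Math. Phys. \textbf{259}
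(2005), 391--411.

\bibitem{Tanabe2019}
K.~Tanabe, \textsl{The irreducible weak modules for the fixed point subalgebra
of the vertex algebra associated to a non-degenerate even lattice by an
automorphism of order $2$}, arXiv:1910.07126.

\bibitem{Tanabe2020}
K.~Tanabe, \textsl{Representations of the fixed point subalgebra of the vertex
algebra associated to a non-degenerate even lattice by an automorphism of
order $2$}, arXiv preprint, May 2020.

\end{thebibliography}

\end{document}
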